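\documentclass[12pt,a4paper]{article}
\usepackage[top=2.3cm,bottom=2.8cm,left=2.1cm,right=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\alc}{\check{\mathcal{T}}^\gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf A short derivation of the generalized spin Sutherland systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of a result of Feh\'er and Pusztai: the same spin
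Sutherland system is obtained by reducing geodesic motion on $G^N$ under
twisted conjugations and by reducing Yang--Mills theory on the cylinder with
$N$ point charges and twisted boundary condition. Here $G$ is any connected,
simply connected compact simple Lie group with a Dynkin diagram automorphism.
After parallel transport to a base point, the momenta of the two models become
one and the same step function. The constraint prescribes its jumps, and the
Hamiltonian is half the integral of its square. An elementary integral thus
replaces the matrix inversion and the Fourier series of the earlier
derivations. The same argument gives a closed formula for the Hamiltonian for
every diagram automorphism, and identifies the full reduced phase spaces.
\end{abstract}

\section{Introduction}

The solvability of the many-body systems of Calogero, Sutherland and Moser
\cite{Cal,Sut,Mos} is explained by the fact that they are Hamiltonian reductions
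of free systems. For the Sutherland system two very different free systems can
serve this purpose. Kazhdan, Kostant and Sternberg \cite{KKS} used geodesic
motion on the unitary group, while Gorsky and Nekrasov \cite{GN} used
Yang--Mills theory on the cylinder.

Both constructions were later extended so as to involve $N$ spins.
Blom and Langmann \cite{BL1,BL2} placed $N$ charges on the circle and solved the
Gauss law by Fourier series. Polychronakos \cite{Pol} constrained the free motion
of $N$ unitary matrices, which led him to invert a cyclic tridiagonal matrix by
an ansatz and to treat its zero mode by a limit. The two calculations produce
the same interaction,
\begin{equation}
\cP_{jk}(\ri t)=e^{-\ri b_{jk}t}
\left(\frac{1}{4\sin^2(t/2)}+\ri\,\frac{b_{jk}}{2}\cot(t/2)-\frac{|b_{jk}|}{2}\right),
\qquad b_{jk}=b_j-b_k,
\label{kernel}
\end{equation}
where $t$ is a difference of particle positions and the $b_k$ are parameters.

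Feh\'er and Pusztai \cite{FP} explained this coincidence, and generalized the
systems to any simply connected compact simple Lie group $G$ with a diagram
automorphism $\gamma$. Their main result has three parts.
\begin{itemize}
\item[(A)] The generic part of the reduction of geodesic motion on $G^N$ under
twisted conjugations is the product of the cotangent bundle of an alcove with a
reduced coadjoint orbit. The potential is expressed through the inverse of a
certain linear operator $\cZ(q)$.
\item[(B)] For $\gamma=\mathrm{id}$ the potential is given explicitly in terms
of (\ref{kernel}).
\item[(C)] The generic part of the reduction of $\gamma$-twisted Yang--Mills
theory with $N$ charges is isomorphic to the system in (A).
\end{itemize}
Their proof fixes the gauge separately in the two models, establishes the
invertibility of $\cZ(q)$ by an isotropy argument on $G^N$, and then compares the
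two gauge slices. For (B) it computes a Gram matrix on each root space, takes
its inverse from \cite{Pol}, and deals separately with the singular matrix that
belongs to the Cartan components. They note that (A) can also be extracted
from Hochgerner's general theory \cite{Hoch}.

Our aim is to prove (A), (B) and (C) from a single observation. In the frame
defined by parallel transport, the momenta of either model form a step function
$F$ on $[0,1]$, whose jumps are the transported spins. Solving the constraint
then amounts to adding up the jumps, and the Hamiltonian is
$\frac12\int_0^1|F|^2dx$. This integral is evaluated by means of the identity
\[
\min(b_j,b_k)=\tfrac12\left(b_j+b_k-|b_j-b_k|\right).
\]
No $N\times N$ matrix has to be inverted, and roots enter only when the answer
is translated into the notation of (\ref{kernel}).

Several ingredients are known. The closest earlier calculation is due to
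Reshetikhin \cite{Res1}, who treats untwisted split real groups. He transports
all momenta to one vertex, which turns the constraint into a first order
recursion, and solves this root by root. Up to a common conjugation, our $F_k$
are his variables. He also relates the quantum systems to two-dimensional
Yang--Mills theory \cite{Res2}. Polychronakos \cite{Pol} had already recognized
his matrix as a conjugated discrete second derivative. For Yang--Mills theory
without charges or twist, the passage to $T^*G$ by the holonomy is standard
\cite{LW,Hall}. The gauge transformation in our Lemma~\ref{L1} is standard too,
and versions of it occur in \cite{BL2,FP}. What we add is the use of one set of
variables for both models, and the basis-free evaluation of the energy in
Lemma~\ref{L2}.

The text is arranged in the following way. Section 2 contains the two lemmas.
In Section 3 we apply them to geodesic motion, obtaining (A) and (B) as
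Propositions~\ref{P3} and~\ref{P4}. Section 4 rewrites Yang--Mills theory in the
same variables, which gives (C) as part of Proposition~\ref{P5}.
Section 5 compares the outcome with \cite{FP}.

\section{Wilson lines and step functions}

Let $G$ be a connected, simply connected compact simple Lie group, written as a
matrix group. Equip its Lie algebra $\cG$ with an invariant scalar product
$\la\ ,\ \ra$ and the corresponding norm $|\ |$. We use the letter $\gamma$ for a
diagram automorphism of $\cG$ relative to a Cartan subalgebra $\cT$, possibly the
identity, and also for its lift to $G$. Denote by $\cT^\gamma$ and $K$ the fixed
point sets of $\gamma$ in $\cT$ and in the torus $e^{\cT}$. Let $\cM$ be the
orthogonal complement of $\cT^\gamma$ in $\cG$, and write
$X=X^\parallel+X^\perp$ according to $\cG=\cT^\gamma\oplus\cM$.

The only structure theory that we need is the classification of the orbits of
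the action
\[
C_\eta(m)=\gamma(\eta)\,m\,\eta^{-1},\qquad \eta,m\in G.
\]
It can be found in \cite{MW,Kn}, and it is also the starting point of \cite{FP}.
\emph{There is an open convex polytope $\alc\subset\cT^\gamma$, the alcove, such
that every orbit contains $e^q$ for exactly one $q$ in the closure of $\alc$.
For $q\in\alc$ the isotropy group of $e^q$ is $K$.}
We write $G'$ for the union of the orbits of the $e^q$ with $q\in\alc$.

For $q\in\alc$ set
\[
\rho=\rho(q):=e^{-\ad_q}\circ\gamma .
\]
This is an orthogonal operator on $\cG$ that commutes with $\ad_q$.
The derivative of the map $(\eta,q)\mapsto C_\eta(e^q)$ at $(\mathbf 1,q)$ is
\[
(X,Y)\mapsto e^q\bigl((\rho-1)X+Y\bigr),\qquad X\in\cG,\quad Y\in\cT^\gamma .
\]
Hence $\ker(\rho-1)$ is the isotropy algebra $\cT^\gamma$, and by orthogonality
\begin{equation}
\rho-1\ \hbox{ vanishes on }\cT^\gamma\hbox{ and maps }\cM\hbox{ bijectively onto }\cM .
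\label{reg}
\end{equation}
In particular the above map is a submersion. So $G'$ is open, and for $m\in G'$
the equation $C_\eta(m)=e^q$ has solutions $(\eta,q)$ that are locally smooth
in $m$.

Fix $N\geq1$ and positive numbers $\lambda_1,\dots,\lambda_N$, normalized as in
\cite{FP} by $\sum_k1/\lambda_k=1$. Put
\[
b_k=\frac1{\lambda_1}+\dots+\frac1{\lambda_k},\qquad b_{jk}=b_j-b_k,
\qquad I_k=[b_{k-1},b_k],
\]
so that $0=b_0<b_1<\dots<b_N=1$. Let $D$ be either the finite set
$B=\{b_0,\dots,b_N\}$ or the interval $[0,1]$. In the second case, maps $D\to G$
are required to be continuous, and smooth on each $I_k$.
A \emph{Wilson line} on $D$ is a map $y\colon D\to G$ with $y(0)=\mathbf 1$.
A \emph{gauge transformation} on $D$ is a map $h\colon D\to G$ with
$h(0)=\gamma(h(1))$. It acts on Wilson lines by $y\mapsto h(0)\,y\,h^{-1}$.

\begin{lemma}\label{L1}
Let $y$ and $z$ be Wilson lines on $D$, and let $\eta\in G$. A gauge
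transformation with $h(1)=\eta$ that takes $y$ to $z$ exists if and only if
$z(1)=C_\eta(y(1))$. It is then unique, and equals $z^{-1}\gamma(\eta)\,y$.
\end{lemma}

\begin{proof}
The equation $z=\gamma(\eta)\,y\,h^{-1}$ forces $h=z^{-1}\gamma(\eta)\,y$.
This map has the value $\gamma(\eta)$ at $0$, and it has the value $\eta$ at $1$
exactly when $z(1)=C_\eta(y(1))$.
\end{proof}

Given a Wilson line $y$ and $\zeta\in\cG^N$, consider the following linear system
for $F\in\cG^N$:
\begin{equation}
F_k-F_{k+1}=\Ad_{y(b_k)}\zeta_k\quad(k=1,\dots,N),
\qquad\hbox{where}\quad F_{N+1}:=\Ad_{y(1)}\gamma^{-1}(F_1).
\label{jump}
\end{equation}
This will be the constraint in both models. We regard $F$ as the step function
on $[0,1]$ that equals $F_k$ inside $I_k$. For real $b$ and $q\in\alc$, use
(\ref{reg}) to define an operator on $\cG$ by
\begin{equation}
\cP(b,q):=
\begin{cases}
\dfrac{b^2-|b|}{2} &\hbox{on }\cT^\gamma,\\[3mm]
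e^{-b\,\ad_q}\left(\dfrac{1}{2-\rho-\rho^{-1}}
+\dfrac b2\,\dfrac{\rho+1}{\rho-1}-\dfrac{|b|}{2}\right) &\hbox{on }\cM .
\end{cases}
\label{P}
\end{equation}

\begin{lemma}\label{L2}
Let $y(x)=e^{xq}$ with $q\in\alc$. The system (\ref{jump}) is solvable if and only
if $\sum_k\zeta_k^\parallel=0$. In that case, for each $p\in\cT^\gamma$ it has
exactly one solution with $\int_0^1F^\parallel dx=p$. This solution is smooth in
$(q,p,\zeta)$ and satisfies
\begin{equation}
\int_0^1|F|^2dx=|p|^2+\sum_{j,k=1}^N\la\zeta_j,\cP(b_{jk},q)\,\zeta_k\ra .
\label{energy}
\end{equation}
\end{lemma}

\begin{proof}
Put $u_k=e^{b_k\ad_q}\zeta_k$, $u=\sum_ku_k$, $w=\sum_kb_ku_k$ and
$V=F_{N+1}=\rho^{-1}F_1$. If $\chi_k$ denotes the indicator function of
$[0,b_k)$, then (\ref{jump}) says that
\[
F=V+\sum_k\chi_ku_k\qquad\hbox{and}\qquad(\rho-1)V=u .
\]
By (\ref{reg}), a solution exists if and only if
$u^\parallel=\sum_k\zeta_k^\parallel$ vanishes. Then $V^\perp=(\rho-1)^{-1}u$,
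while $V^\parallel$ is arbitrary and $p=V^\parallel+w^\parallel$.
This proves everything except (\ref{energy}).

Since $\int_0^1\chi_j\chi_k\,dx=\frac12(b_j+b_k-|b_{jk}|)$, squaring $F$ gives
\begin{equation}
\int_0^1|F|^2dx=|V|^2+\la w,2V+u\ra-\frac12\sum_{j,k}|b_{jk}|\,\la u_j,u_k\ra .
\label{square}
\end{equation}
Because $u^\parallel=0$, the $\cT^\gamma$-components contribute to the first two
terms the amount
\[
|p|^2-|w^\parallel|^2
=|p|^2+\frac12\sum_{j,k}b_{jk}^2\,\la u_j^\parallel,u_k^\parallel\ra .
\]
The $\cM$-components contribute
\[
\bigl|(\rho-1)^{-1}u\bigr|^2+\Bigl\la w^\perp,\frac{\rho+1}{\rho-1}\,u\Bigr\ra
=\sum_{j,k}\Bigl\la u_j^\perp,\Bigl(\frac1{2-\rho-\rho^{-1}}
+\frac{b_{jk}}2\,\frac{\rho+1}{\rho-1}\Bigr)u_k^\perp\Bigr\ra .
\]
Here we used $\rho^T=\rho^{-1}$, which makes $(\rho+1)/(\rho-1)$ antisymmetric
and so allows us to replace $b_j$ by $b_{jk}/2$. Substituting
$u_k=e^{b_k\ad_q}\zeta_k$ yields (\ref{energy}).
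\end{proof}

\section{Reduction of the geodesic motion}

\subsection{The reduced system for arbitrary $\gamma$}

We first recall the model of \cite{FP}. Let $\cO=\cO_1\times\dots\times\cO_N$ be a
product of adjoint orbits in $\cG\simeq\cG^*$, and let $\omega$ be the sum of their
Kirillov--Kostant--Souriau forms. In the right trivialization, the phase space is
$P=T^*G^N\times\cO\simeq G^N\times\cG^N\times\cO=\{(g,J,\zeta)\}$.
Its symplectic form and Hamiltonian are
\[
\Omega=d\theta+\omega,\qquad
\theta=\sum_k\lambda_k\la J_k,dg_k\,g_k^{-1}\ra,\qquad
H=\frac12\sum_k\lambda_k|J_k|^2 .
\]
(The spin variables of \cite{FP} are $\xi_k=\zeta_k/\lambda_k$.)
An element $(\eta_1,\dots,\eta_N)\in G^N$ acts by
\[
(g_k,J_k,\zeta_k)\mapsto
(\eta_{k-1}g_k\eta_k^{-1},\ \Ad_{\eta_{k-1}}J_k,\ \Ad_{\eta_k}\zeta_k),
\qquad \eta_0:=\gamma(\eta_N).
\]
The momentum map has the components
\[
\Psi_k=\lambda_{k+1}J_{k+1}-\lambda_k\Ad_{g_k}^{-1}J_k+\zeta_k,
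\qquad \lambda_{N+1}J_{N+1}:=\lambda_1\gamma^{-1}(J_1).
\]
Put $P_0=\Psi^{-1}(0)$ and $P_\red=P_0/G^N$. By \cite{SL}, the connected components
of the orbit type pieces of such a quotient are symplectic manifolds, called
strata. The form on a stratum is determined by the requirement that it pull back
to the restriction of $\Omega$. The generic parts $P'\subset P$ and
$P'_\red\subset P_\red$ are defined by the condition $g_1\cdots g_N\in G'$.

We trade $(g,J)$ for a Wilson line on $B$ and a step function, by setting
\begin{equation}
y(b_k)=g_1\cdots g_k,\qquad F_k=\lambda_k\Ad_{y(b_{k-1})}J_k .
\label{change}
\end{equation}
Then $\Ad_{y(b_k)}\Psi_k=F_{k+1}-F_k+\Ad_{y(b_k)}\zeta_k$, so the constraint
$\Psi=0$ is the system (\ref{jump}). Putting $h(b_k)=\eta_k$ identifies $G^N$ with
the group of gauge transformations on $B$, and the action becomes
\begin{equation}
(y,F_k,\zeta_k)\mapsto
\bigl(h(0)\,y\,h^{-1},\ \Ad_{h(0)}F_k,\ \Ad_{h(b_k)}\zeta_k\bigr).
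\label{action}
\end{equation}
The one-form $\alpha(x):=dy(x)\,y(x)^{-1}$ obeys
$\alpha(b_k)-\alpha(b_{k-1})=\Ad_{y(b_{k-1})}(dg_k\,g_k^{-1})$. Therefore
\begin{equation}
\theta=\sum_k\la F_k,\alpha(b_k)-\alpha(b_{k-1})\ra,\qquad
H=\frac12\int_0^1|F|^2dx .
\label{common}
\end{equation}

Let $\Sigma\subset P'$ be the submanifold on which $y(x)=e^{xq}$, that is
$g_k=e^{q/\lambda_k}$, for some $q\in\alc$. By Lemma~\ref{L1}, every point of $P'$
is moved into $\Sigma$ by a gauge transformation that can be chosen to depend
locally smoothly on the point. By the same lemma, a gauge transformation that
relates two points of $\Sigma$ preserves $q$ and is a constant belonging to $K$.
Thus $P'\simeq G^N\times_K\Sigma$. With $S:=\Sigma\cap P_0$ we obtain
$P'_\red\simeq S/K$, and the two sides have the same smooth functions and the
same strata.\footnote{The isotropy group of a point of $\Sigma$ lies in the Abelian
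group $K$, so it contains the isotropy groups of all nearby points of $\Sigma$.
A compact Lie group is not isomorphic to a proper closed subgroup of itself.
Hence the orbit types for $G^N$ and for $K$ have the same connected pieces
in $S/K$.}

Lemma~\ref{L2} now gives
\[
S\simeq\alc\times\cT^\gamma\times\cO_0=\{(q,p,\zeta)\},\qquad
\cO_0:=\Bigl\{\zeta\in\cO\ \Big|\ \sum_k\zeta_k^\parallel=0\Bigr\},
\]
and it also gives the restriction of $H$ to $S$. The group $K$ fixes $q$ and $p$,
and $\cO_0$ is the zero level of the momentum map for its diagonal action on $\cO$.
On $S$ we have $\alpha(x)=x\,dq$, so (\ref{common}) shows that
$\theta=\la p,dq\ra$. Hence $\Omega$ restricts to $d\la p,dq\ra+\omega$.

It remains to connect this with the operator $\cZ(q)$ of \cite{FP}. On $\Sigma$ the
constraint reads $L(q)J+\xi=0$, where
$(L(q)J)_k=(\lambda_{k+1}/\lambda_k)J_{k+1}-e^{-\ad_q/\lambda_k}J_k$.
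By definition, $\cZ(q)$ is the restriction of $L(q)$ to the subspace
$\sum_kJ_k^\parallel=0$. Since $\sum_kJ_k^\parallel=p$ by (\ref{change}),
Lemma~\ref{L2} shows that $\cZ(q)$ is a bijection onto the subspace
$\sum_k\lambda_k\xi_k^\parallel=0$, and that $-\cZ(q)^{-1}\xi$ is the solution with
$p=0$. Writing $\|J\|_\lambda^2=\sum_k\lambda_k|J_k|^2$, we have proved (A) in the
following form.

\begin{proposition}\label{P3}
As a stratified symplectic space, $P'_\red$ is isomorphic to
$T^*\alc\times\cO_\red$. The first factor carries the form $d\la p,dq\ra$, and
$\cO_\red=\cO_0/K$ is the symplectic reduction of $\cO$ by $K$ at zero.
The reduced Hamiltonian is induced by the $K$-invariant function
\begin{equation}
H_S=\frac12|p|^2+\frac12\bigl\|\cZ(q)^{-1}\xi\bigr\|_\lambda^2
=\frac12|p|^2+\frac12\sum_{j,k=1}^N\la\zeta_j,\cP(b_{jk},q)\,\zeta_k\ra ,
\label{HS}
\end{equation}
with $\cP$ given by (\ref{P}).
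\end{proposition}

\subsection{The Hamiltonian in terms of roots}

Take $\gamma=\mathrm{id}$ and extend $\la\ ,\ \ra$ complex bilinearly.
Choose an orthonormal basis $T_1,\dots,T_r$ of $\cT$. For the roots
$\varphi\in\Phi$, choose root vectors with $\la X_\varphi,X_{-\varphi}\ra=-1$,
as in \cite{FP}. Then
\[
\zeta_k=\sum_a\la T_a,\zeta_k\ra\,T_a
-\sum_{\varphi\in\Phi}\la X_{-\varphi},\zeta_k\ra\,X_\varphi .
\]
If $\varphi(q)=\ri t$, then $\rho$ acts on $X_\varphi$ as $e^{-\ri t}$.
Thus $2-\rho-\rho^{-1}$ acts as $4\sin^2(t/2)$, and $(\rho+1)/(\rho-1)$ acts as
$\ri\cot(t/2)$. The eigenvalue of $\cP(b_{jk},q)$ on $X_\varphi$ is therefore the
function (\ref{kernel}), and (\ref{HS}) turns into assertion (B).

\begin{proposition}\label{P4}
For $\gamma=\mathrm{id}$ and every $N\geq1$,
\[
\begin{split}
H_S=\frac12|p|^2
&+\frac12\sum_{a=1}^r\sum_{j,k=1}^N\frac{b_{jk}^2-|b_{jk}|}{2}\,
\la T_a,\zeta_j\ra\la T_a,\zeta_k\ra\\
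&-\frac12\sum_{\varphi\in\Phi}\sum_{j,k=1}^N\cP_{jk}(\varphi(q))\,
\la X_\varphi,\zeta_j\ra\la X_{-\varphi},\zeta_k\ra .
\end{split}
\]
\end{proposition}

The case of non-trivial $\gamma$ is no harder. Consider a common eigenvector of
$\ad_q$ and $\gamma$ in the complexification of $\cM$, with eigenvalues $\ri t$ and
$e^{\ri\sigma}$. The eigenvalue of $\cP(b_{jk},q)$ on it is obtained from
(\ref{kernel}) by replacing $t$ with $t-\sigma$ in the sine and the cotangent.

\section{Reduction of the twisted Yang--Mills theory}

The second model of \cite{FP} has marked points $x_k\in\mathbb R$, increasing
with $k\in\mathbb Z$ and subject to $x_{k+N}=x_k+1$. After a translation we may
assume that $x_0=0$. Then $x_k=b_k$ for $0\leq k\leq N$, with
$1/\lambda_k=x_k-x_{k-1}$.

The phase space $\widetilde P$ consists of triples $(A,E,\zeta)$. Here
$\zeta\in\cO$, and $A,E$ are $\cG$-valued functions on the line obeying
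$A(x+1)=\gamma^{-1}A(x)$ and $E(x+1)=\gamma^{-1}E(x)$. They are smooth on each
closed interval $[x_{k-1},x_k]$ and may jump at the marked points. So $A$ and $E$
amount to arbitrary smooth functions on $I_1,\dots,I_N$. The symplectic form and
the Hamiltonian are
\[
\widetilde\Omega=d\widetilde\theta+\omega,\qquad
\widetilde\theta=\int_0^1\la E,dA\ra\,dx,\qquad
\widetilde H=\frac12\int_0^1|E|^2dx .
\]
We call a finite-dimensional family of points of $\widetilde P$ smooth if $\zeta$
is smooth in the parameters, and $A,E$ are jointly smooth in the parameters and
$x\in I_k$ for each $k$. Smoothness of maps and identities between differential
forms are understood along such families.

The twisted loop group $\widetilde G$ consists of the continuous $G$-valued
functions that are smooth on the same intervals and obey
$h(x+1)=\gamma^{-1}(h(x))$. Restriction to $[0,1]$ identifies it with the group of
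gauge transformations on $[0,1]$. It acts by
\[
A\mapsto\Ad_hA-(\partial_xh)h^{-1},\qquad E\mapsto\Ad_hE,\qquad
\zeta_k\mapsto\Ad_{h(b_k)}\zeta_k .
\]
The constraint is the Gauss law
$\partial_xE+[A,E]+\sum_k\zeta_k\delta(x-x_k)=0$, with the charges extended
quasi-periodically. Separating its regular and singular parts, we can write it as
\begin{equation}
\partial_xE+[A,E]=0\ \hbox{ on }I_k,\qquad E(b_k-0)-E(b_k+0)=\zeta_k
\qquad(k=1,\dots,N),
\label{Gauss}
\end{equation}
where $E(1+0)=\gamma^{-1}E(0+0)$. Let $\widetilde P_0$ be the set of solutions and
$\widetilde P_\red=\widetilde P_0/\widetilde G$. The generic part
$\widetilde P'_\red$ is the subset where $A$ is gauge equivalent to a constant
$q\in\alc$.

The linear differential equation $\partial_xy=yA$ gives a bijection between the
fields $A$ and the Wilson lines on $[0,1]$, which is smooth in both directions.
Put $F=\Ad_yE$ and, as before, $\alpha=dy\,y^{-1}$. Differentiation gives
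\[
\partial_xF=\Ad_y\bigl(\partial_xE+[A,E]\bigr),\qquad
\partial_x\alpha=\Ad_y(dA).
\]
By the first identity, (\ref{Gauss}) says precisely that $F$ is a step function
satisfying (\ref{jump}). The action of $\widetilde G$ takes the form
(\ref{action}). By the second identity, on $\widetilde P_0$ we have
\[
\widetilde\theta=\int_0^1\la F,\partial_x\alpha\ra\,dx
=\sum_k\la F_k,\alpha(b_k)-\alpha(b_{k-1})\ra,\qquad
\widetilde H=\frac12\int_0^1|F|^2dx .
\]
These are the formulae (\ref{common}). The two constrained systems thus differ
only in the domain of the Wilson line. Consequently the restriction map
\[
W\colon\widetilde P_0\to P_0,\qquad (y,F,\zeta)\mapsto(y|_B,F,\zeta),
\]
is smooth and equivariant, and it pulls $\Omega$ and $H$ back to
$\widetilde\Omega$ and $\widetilde H$.

The map $W$ is onto and has smooth local sections. Indeed, near any given
$g\in G^N$ we can write $g_k=e^{X_k}e^{Y_k}$, with $X_k$ fixed and $Y_k$ a smooth
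function of $g_k$. We then extend $y$ from $B$ to $I_k$ by
$y(b_{k-1}+s/\lambda_k)=y(b_{k-1})e^{sX_k}e^{sY_k}$ for $0\leq s\leq1$.

Next, suppose that the images of two points of $\widetilde P_0$ are related by a
gauge transformation $h$ on $B$. Lemma~\ref{L1}, with $\eta=h(1)$, provides a gauge
transformation on $[0,1]$ that relates their Wilson lines. By the uniqueness
statement of the lemma it restricts to $h$ on $B$, so by (\ref{action}) it relates
the two points. Hence $W$ is injective on orbits.

Finally, the constant field $A=q$ has the Wilson line $e^{xq}$.
By Lemma~\ref{L1}, a field $A$ is therefore generic if and only if $y(1)\in G'$.
This proves (C), and more.

\begin{proposition}\label{P5}
The map $W$ is smooth, has smooth local sections, and satisfies
$W^*\Omega=\widetilde\Omega$ and $W^*H=\widetilde H$ on $\widetilde P_0$.
It induces a bijection $\widetilde P_\red\to P_\red$ of the full reduced phase
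spaces, which thus identifies the reduced symplectic structures and Hamiltonians.
This bijection maps $\widetilde P'_\red$ onto $P'_\red$. In particular, the
generic part of the reduced Yang--Mills system is described by
Proposition~\ref{P3}, and for $\gamma=\mathrm{id}$ also by Proposition~\ref{P4}.
\end{proposition}

In the original variables, $W$ reads $g_k=y(b_{k-1})^{-1}y(b_k)$ and
$\lambda_kJ_k=E(b_{k-1}+0)$. For constant $A=q$ this is the correspondence between
gauge slices found in \cite{FP}.

\section{Conclusion}

We have derived the generalized spin Sutherland systems of \cite{FP} from both of
their parent models, for every $G$, $\gamma$, $N$, and every choice of orbits and
parameters $\lambda_k$. Lemma~\ref{L1} performs the two gauge fixings at once.
Lemma~\ref{L2} solves the constraint and evaluates the Hamiltonian in a single
calculation, in which only the operator $\rho-1$ on $\cM$ is inverted.
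The three terms of the interaction (\ref{kernel}) are the three terms of the
square (\ref{square}). The two reductions agree because the constraint, the
symplectic form and the energy involve the Wilson line only at the marked points.

Two further statements came with the proof. First, the closed formula (\ref{HS})
holds for every diagram automorphism, whereas \cite{FP} makes the Hamiltonian
explicit for $\gamma=\mathrm{id}$. Second, Proposition~\ref{P5} includes the
non-generic points, whose comparison was left for future work in \cite{FP}.
We have not considered the commuting integrals or the quantum reduction outlined
there, which are separate from assertions (A)--(C).

\end{document}
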